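\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\title{Hamilton cycles in random 3-out graphs are easy to find}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Gout}[1]{G_{#1\text{-out}}}
\newcommand{\Bout}[1]{B_{#1\text{-out}}}

\begin{document}
\maketitle

\begin{abstract}
In the random $k$-out graph, each of $n$ vertices is joined to $k$ others chosen uniformly at random. Bohman and Frieze proved that this graph is Hamiltonian with high probability already for $k=3$, which is best possible. Their proof does not provide an efficient way of finding the cycle, nor does it cover the bipartite version of the model, introduced by Walkup in 1980. We settle both questions. We give a randomized polynomial-time algorithm that w.h.p.\ finds a Hamilton cycle in the random 3-out graph, and we show that the same algorithm succeeds in the random bipartite 3-out graph. In particular, the random bipartite $k$-out graph is w.h.p.\ Hamiltonian if and only if $k\geq3$. The argument includes a new, self-contained proof of the Bohman--Frieze theorem.
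\end{abstract}

\section{Introduction}\label{sec:intro}

The Erd\H{o}s--R\'enyi random graph needs about $\frac12n\log n$ edges to become Hamiltonian, and by the theorems of Koml\'os and Szemer\'edi~\cite{KS} and of Bollob\'as~\cite{Bol}, the only reason for this is the presence of vertices of degree less than 2. One therefore expects a linear number of random edges to suffice in models where such vertices are ruled out by design. The two classical models of this kind are the random regular graph and the random $k$-out graph. Random regular graphs of any fixed degree at least 3 are Hamiltonian with high probability\footnote{That is, with probability tending to 1 as $n\to\infty$; we abbreviate this to w.h.p.} by the work of Robinson and Wormald~\cite{RW}, and Frieze, Jerrum, Molloy, Robinson and Wormald~\cite{FJMRW} showed how to find such a cycle in polynomial time.

In the \emph{random $k$-out graph} $\Gout{k}$, each of $n$ vertices independently chooses a uniform set of $k$ other vertices, and two vertices are adjacent if either of them chose the other. The \emph{random bipartite $k$-out graph} $\Bout{k}$ has two classes of $n/2$ vertices, and each vertex makes its choices in the opposite class. Walkup~\cite{Walkup} proved in 1980 that $\Bout{2}$ w.h.p.\ has a perfect matching, and Fenner and Frieze~\cite{FF82} proved that $\Gout{k}$ is w.h.p.\ $k$-connected for $k\geq2$. Two choices do not give a Hamilton cycle in either model, because w.h.p.\ linearly many vertices have three neighbors of degree 2.

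The number of choices known to make $\Gout{k}$ Hamiltonian came down over a quarter of a century. Fenner and Frieze~\cite{FF83} obtained $k=23$, Frieze~\cite{Fr88} obtained $k=10$ together with a polynomial-time algorithm, and Frieze and {\L}uczak~\cite{FL} obtained $k=5$. The case $k=4$ follows from the theorem of Cooper and Frieze~\cite{CF} on the random 2-in, 2-out digraph. The optimal value $k=3$ was reached by Bohman and Frieze~\cite{BF} in 2009, by an argument that establishes existence only. See~\cite{Fr-bib} for a survey of this area and its open problems.

\medskip
\noindent\textbf{Main results.} To our knowledge, two basic questions about these models have remained open: whether the Hamilton cycle in $\Gout{3}$ can be found efficiently, and whether three choices also suffice in the bipartite model. Our first theorem answers the former.

\begin{maintheorem}\label{thm-1}
There is a randomized polynomial-time algorithm which, given $G\sim\Gout{3}$, w.h.p.\ outputs a Hamilton cycle of $G$.
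\end{maintheorem}

The algorithm receives only the undirected graph, and is not told which endpoint chose each edge.

The usual route to such a result is to set some edges aside, cover the rest of the graph by a small number of paths and cycles, and merge these by means of P\'osa's rotations~\cite{Posa}. Whenever the process is stuck, the rotations exhibit many pairs of vertices whose addition would let it continue, and one of the edges set aside is likely to be such a pair.

With three choices per vertex this plan meets two obstacles. First, only a small fraction of the edges can be spared, and each of them is random at one end only, since the vertex that chose it is visibly short of an edge. The rotations might reach many vertices and still miss all those that have a choice left to make. Second, rotations do not branch at a vertex of degree 3, and such vertices make up a constant proportion of the graph. (The latter difficulty is present in~\cite{BF}, and was studied in another model by Frieze and Pittel~\cite{FP}.)

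Our way around the first obstacle is to make every decision of the algorithm \emph{canonical}, so that its run is unaffected by edges it does not use. We mark a sparse random set of edges as \emph{forced} and another as \emph{reserved}. We then compute the best subgraph of maximum degree 2, with respect to fixed weights, that contains the former and avoids the latter, and improve it by local search. Forcing an edge of the optimum, or reserving an edge outside it, leaves the optimum unchanged. This has two consequences.
\begin{compactenum}[(i)]
\item Any cycle of the optimum can be given a forced edge, at a known cost in probability. The forced edges are attached in a uniformly random way, and so they close few cycles. Hence the optimum has $O(\sqrt n)$ cycles, and the subsequent search uses only $O(\sqrt n\log n)$ edges.
\item Almost every vertex then has a choice that was never used. If the search is stuck, there are nearly $n^2$ ways to reserve such a choice and redirect it so that the search \emph{must} use it. Since few edges are ever used, being stuck is unlikely.
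\end{compactenum}
The count in (ii) is a one-edge version of the coloring argument of Fenner and Frieze~\cite{FF83}, applied to the run of an algorithm rather than to a longest path. Starting from a subgraph of maximum degree 2 follows~\cite{FL,BF}, and as in~\cite{BF} we control its size by a first moment bound on the obstructions in Tutte's formula.

None of this depends on the presence of odd cycles, and the same proof answers the second question.

\begin{maintheorem}\label{thm-2}
The random bipartite graph $\Bout{3}$ is w.h.p.\ Hamiltonian, and the algorithm of Theorem~\ref{thm-1} w.h.p.\ finds a Hamilton cycle in it. Consequently, for fixed $k$, the graph $\Bout{k}$ is w.h.p.\ Hamiltonian if and only if $k\geq3$.
\end{maintheorem}

\noindent\textbf{Organization and notation.} In \S\ref{sec:search} we describe the algorithm and deduce both theorems from two lemmas, one on the starting point of the search and one on rotations. These are proved in \S\ref{sec:properties}, and \S\ref{sec:open} lists some open problems.

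Logarithms are natural. We write $d_H(v)$ for the degree of $v$ in a graph or multigraph $H$, and $e_H(X)$ and $e_H(X,Y)$ for the numbers of edges inside $X$ and between disjoint sets $X$ and $Y$. For a function $b$ on the vertices, $b(X)=\sum_{v\in X}b(v)$. A \emph{2-matching} is a spanning subgraph of maximum degree at most 2, which we identify with its edge set. Its components are cycles and paths, where an isolated vertex counts as a path. An \emph{end} of a 2-matching is a vertex of degree at most 1 in it.

\section{Local search for a Hamilton cycle}\label{sec:search}

We treat the two models together, and refer to them as the \emph{complete case} and the \emph{bipartite case}. Let $V$ be the set of $n$ vertices. In the complete case put $m=n$, and allow each vertex to choose any vertex of $V$. In the bipartite case let $V=A\cup B$ with $|A|=|B|=m=n/2$, and allow each vertex to choose any vertex of the opposite class.

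Let every vertex be the tail of three \emph{arcs}, whose heads are independent and uniform among its $m$ allowed vertices. Let $\Gamma$ be the multigraph formed by these $3n$ arcs, and $G$ its underlying simple graph. Two arcs are \emph{parallel} if they join the same pair of vertices. Let $\cS$ be the event that, for every vertex, its three heads are distinct and differ from the vertex itself. Given $\cS$, the graph $G$ is distributed as $\Gout{3}$ or $\Bout{3}$. In both cases $\P(\cS)\to e^{-6}$, so an event that holds w.h.p.\ also does so given $\cS$.

For a 2-matching $M$ define
\[
\phi(M)=3\cdot\#\{\text{paths of }M\}+2\cdot\#\{\text{cycles of }M\}.
\]
Let $C_0$ be the absolute constant from Lemma~\ref{lem-rotations} below, and set
\[
q=n^{-2/5},\qquad \ell=\lceil C_0\log n\rceil,\qquad L=4\ell+2 .
\]
A \emph{move} from $M$ in $G$ is a pair $(W,M')$ with the following properties: $W$ is a set of at most $L$ edges of $G$ forming at most two connected components, $M'$ is a 2-matching with $M\triangle M'\subseteq W$, and $\phi(M')<\phi(M)$. Enumerate the pairs of vertices in advance and give the $i$-th pair the weight $1+2^{-i}$. Distinct edge sets then have distinct weights, and a larger set is always heavier. The enumeration also induces a lexicographic order on the moves, which does not depend on $G$. The algorithm is the following.

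\smallskip
\begin{compactenum}[\bf Step 1.]
\item Independently declare each edge of $G$ \emph{forced} with probability $q$, \emph{reserved} with probability $q$, and \emph{plain} otherwise. Forced and reserved edges are called \emph{marked}. Let $F$ be the set of forced edges and $G_1$ the graph of plain edges. Give up if $d_F(v)>2$ for some $v$.
\item Put $b(v)=\max\{2-d_F(v),0\}$. Find the subgraph $M^*\subseteq G_1$ of maximum weight subject to $d_{M^*}(v)\leq b(v)$ for all $v$, and let $M_0=F\cup M^*$.
\item For $t=1,2,\ldots$, as long as there is a move from $M_{t-1}$ in $G$, let $(W_t,M_t)$ be the first such move. Output the last 2-matching obtained.
\end{compactenum}
\smallskip

\noindent Note that the marks play no part in Step 3. We call an edge \emph{used} if it lies in some $W_t$.

\begin{theorem}\label{thm-search}
In both cases, given $\cS$, w.h.p.\ the algorithm runs in time $n^{O(1)}$ and outputs a Hamilton cycle.
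\end{theorem}

Stopping the algorithm after a fixed polynomial number of steps gives Theorem~\ref{thm-1} and the first assertion of Theorem~\ref{thm-2}. The last assertion follows since $\Bout{k}$ can be coupled to contain $\Bout{3}$ for $k\geq3$, while $\Bout{2}$ has the obstruction described in the introduction.

For the analysis we attach the marks to the arcs, independently and with the same probabilities, and let each edge of $G$ inherit the mark of its first arc. An \emph{outcome} $\omega$ specifies the head and the mark of every arc. It is \emph{proper} if $\cS$ holds, no marked arc is parallel to another arc, and no vertex meets three forced arcs. A proper outcome determines a full run of the algorithm.

\begin{lemma}\label{lem-start}
Given $\cS$, the following hold w.h.p.:
\begin{compactenum}[(i)]
\item the graph $G$ is connected and has $n^{O(1)}$ connected sets of at most $L$ edges,
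\item the outcome is proper, and at most $n^{2/3}$ arcs are marked or parallel to another arc, and
\item $\phi(M_0)\leq7\sqrt n$.
\end{compactenum}
\end{lemma}

To state the second lemma, let $x$ be an end of a 2-matching $M\subseteq G$, and let $xy\in E(G)\setminus M$. If $y$ is also an end, then adding $xy$ joins two paths or closes a cycle. If $y$ lies on a cycle, then adding $xy$ and removing an edge of that cycle at $y$ absorbs the cycle into a path. Both operations decrease $\phi$, and we call them \emph{extensions}.

Otherwise $y$ is an interior vertex of a path. We then add $xy$ and remove an edge $yx'\in M$, which is required to be the one leading towards $x$ if $x$ and $y$ lie on the same path. This is a \emph{rotation} with \emph{pivot} $y$. It preserves $\phi$, raises the degree of $x$ by one, and lowers the degree of $x'\neq x$ by one. A \emph{sequence of $j$ rotations from $(M,x_0)$} is a walk $x_0y_1x_1\ldots y_jx_j$ along which rotations with pivots $y_1,\ldots,y_j$ are performed in turn, and we say that it \emph{reaches} $x_j$.

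\begin{lemma}\label{lem-rotations}
There is an absolute constant $C_0$ such that, given $\cS$, w.h.p.\ for every 2-matching $M\subseteq G$ and every end $x_0$ of $M$ at least one of the following holds:
\begin{compactenum}[(i)]
\item some sequence of at most $\ell$ rotations from $(M,x_0)$ can be followed by an extension at the vertex it reaches, or
\item at least $n^{0.975}$ vertices $x$ are reached by a sequence of at most $\ell$ rotations from $(M,x_0)$ in which $x$ occurs only as the last vertex.
\end{compactenum}
\end{lemma}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm-search}}}]
Step 2 is a maximum-weight simple $b$-matching problem, which is solvable in polynomial time~\cite[Chapter 33]{Sch}. The connected sets of at most $L$ edges can be listed, by adding one edge at a time, in time polynomial in $n$ and in their number. Each $W$ admits at most $2^L=n^{O(1)}$ choices of $M'$, and Step 3 makes at most $3n$ moves. The bound on the running time thus follows from Lemma~\ref{lem-start}(i).

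Let $\cB$ be the set of proper outcomes that satisfy the conclusions of both lemmas and whose output is not a Hamilton cycle. It remains to show that $\P(\cB)=o(1)$. Since every move decreases $\phi$, in any proper outcome
\begin{equation}\label{eq-used}
\phi(M_0)\leq7\sqrt n\quad\text{implies that at most $7L\sqrt n$ edges are used.}
\end{equation}

Fix $\omega\in\cB$ and let $M$ be its output, so that there is no move from $M$. The 2-matching $M$ has an end $x_0$. Indeed, otherwise it consists of at least two cycles, and by connectivity some edge joins two of them. Adding this edge and removing a cycle edge at each of its endpoints turns the two cycles into a path, which is a move.

Alternative (i) of Lemma~\ref{lem-rotations} for $(M,x_0)$ would also give a move, so alternative (ii) holds. For each of the vertices $x$ it provides, fix a sequence reaching $x$ and let $M_x$ be the resulting 2-matching. The sum of $2-d_{M_x}(v)$ over $V$ is even, and in the bipartite case its sums over $A$ and over $B$ are equal. We may therefore choose an end $w_0$ of $M_x$ such that $w_0\neq x$ unless $x$ is isolated in $M_x$, and such that $w_0$ is in the class opposite to $x$ in the bipartite case.

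Two sequences of rotations and an extension together form a move, so alternative (ii) holds for $(M_x,w_0)$ as well. For each vertex $w$ it provides, fix a sequence as described there, and let $M_{x,w}$ be the resulting 2-matching. Both $x$ and $w$ are ends of $M_{x,w}$, and in the bipartite case they lie in opposite classes. Call $(x,w)$ a \emph{booster} if
\begin{compactitem}
\item $w$ does not occur in the sequence reaching $x$, and is not adjacent to $x$ in $G$, and
\item $w$ meets no used edge, no marked arc and no arc parallel to another.
\end{compactitem}
By~\eqref{eq-used} and Lemma~\ref{lem-start}(ii), and since there are at most $6n$ ordered pairs of adjacent vertices, the number of boosters is at least
\begin{equation}\label{eq-boosters}
n^{0.975}\big(n^{0.975}-O(n^{2/3})\big)-6n\geq\tfrac12n^{1.95}.
\end{equation}

Let $(x,w)$ be a booster. The three arcs with tail $w$ give three distinct edges, so one of these arcs, call it $a$, gives an edge $e\notin M_0$. Let $\omega'$ be obtained from $\omega$ by changing the mark of $a$ from plain to reserved and moving its head to $x$. Then $\omega'$ is proper, its graph is $G'=G-e+wx$, and
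\begin{equation}\label{eq-ratio}
\P(\omega')=\frac{q}{1-2q}\,\P(\omega)\geq q\,\P(\omega).
\end{equation}

\begin{claim}\label{clm-must-use}
The run on $\omega'$ starts from the same $M_0$ as the run on $\omega$, and it uses the edge $wx$.
\end{claim}
\begin{proof}
The two outcomes have the same forced edges, and their plain graphs differ only by the deletion of $e\notin M^*$. Hence they have the same $M_0$.

Suppose that the run on $\omega'$ does not use $wx$. The run on $\omega$ does not use $e$, as $w$ meets no used edge. Thus, whenever the two runs are at the same 2-matching, a move selected by either one is available to the other. Each selects the first available move, so by induction the runs coincide and stop together. In particular, there is no move from $M$ in $G'$.

On the other hand, $M_0$, $M$ and $M_x$ have the same edges at $w$. The first sequence of rotations avoids $w$, and the second meets $w$ only at its last vertex, through an edge of $M_x$ if through any. Neither sequence therefore contains $e$, and $M_{x,w}\subseteq G'$. Adding $wx$ to $M_{x,w}$ is an extension, and together with the two sequences it gives a move from $M$ in $G'$, a contradiction.
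\end{proof}

We now count in two ways, by means of the map $(\omega,x,w)\mapsto(\omega',a)$. The pair $(\omega',a)$ determines $w$ and $x$, and it determines $\omega$ up to the former head of $a$, so it has at most $n$ preimages. By Claim~\ref{clm-must-use} and~\eqref{eq-used}, a given $\omega'$ occurs with at most $7L\sqrt n$ arcs $a$, since distinct marked arcs of a proper outcome give distinct edges. Summing~\eqref{eq-ratio} over all $\omega\in\cB$ and all their boosters, and using~\eqref{eq-boosters}, we get
\[
\tfrac12n^{1.95}\,q\,\P(\cB)\leq n\cdot7L\sqrt n .
\]
Hence $\P(\cB)=O(n^{-0.05}\log n)$, which completes the proof.
\end{proof}

\section{2-matchings and rotations in 3-out graphs}\label{sec:properties}

We prove Lemma~\ref{lem-start} in \S\ref{subsec:start} and Lemma~\ref{lem-rotations} in \S\ref{subsec:rotations}. Both proofs rely on the following routine estimates.

\begin{claim}\label{clm-sparse}
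For every fixed $\eta>0$ there is an $\alpha>0$ such that w.h.p.:
\begin{compactenum}[(i)]
\item every set of $v\leq\alpha n$ vertices spans at most $(1+\eta)v$ arcs,
\item every set of at most $\alpha n$ vertices meets at most $\eta n$ arcs,
\item $\Gamma$ has at most $\log n$ pairs of parallel arcs and at most $\eta n$ vertex-disjoint cycles, and
\item $\Gamma$ is connected.
\end{compactenum}
\end{claim}
\begin{proof}
The probability that (i) fails is at most
\[
\sum_{v\leq\alpha n}\binom nv2^{3v}\Big(\frac{2v}n\Big)^{v+\lfloor\eta v\rfloor+1}\leq\sum_{v\leq\alpha n}(16e)^v\Big(\frac{2v}n\Big)^{\lfloor\eta v\rfloor+1}.
\]
For small $\alpha$ the $v$-th term is at most $2^{-v}$, and each term tends to 0, so the sum is $o(1)$.

A set of $\lfloor\alpha n\rfloor$ vertices contains at most $3\alpha n$ tails, and it contains more than $\eta n/2$ heads with probability at most $(12e\alpha/\eta)^{\eta n/2}$. This is less than $3^{-n}$ for small $\alpha$, which gives (ii). The expected number of cycles of any fixed length, including length 2, is $O(1)$, and there are at most $\eta n/2$ disjoint cycles of length above $2/\eta$. This gives (iii).

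For (iv) we use the inequality $x^i(1-x)^{m-i}\leq\binom mi^{-1}$ for $x\in[0,1]$. In the complete case, it shows that a given set of $i$ vertices is a union of components with probability at most $\binom ni^{-3}$. In the bipartite case, a nontrivial union of components has $i$ vertices in $A$ and $j$ in $B$ for some $0<i,j<m$, and the corresponding bound is $\binom mi^{-3}\binom mj^{-3}$. In both cases the union bound is $o(1)$.
\end{proof}

\subsection{Paths and cycles in the initial 2-matching}\label{subsec:start}

We first rule out large obstructions. Call a pair $(S,T)$ of disjoint vertex sets \emph{admissible} if we are in the complete case, or if $S$ and $T$ lie in opposite classes and $|S|+|T|\leq m$. Put
\[
\Delta(S,T)=\sum_{v\in T}\big(2-d_{\Gamma-S}(v)\big)-2|S| .
\]

\begin{claim}\label{clm-large}
For every fixed $\beta>0$ there is an $\eta>0$ such that w.h.p.\ $\Delta(S,T)\leq-\eta n$ for all admissible pairs with $|S|\geq\beta n$.
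\end{claim}
\begin{proof}
Removing from $T$ a vertex with $d_{\Gamma-S}(v)\geq2$ does not decrease $\Delta$. We may thus restrict attention to pairs for which the following event $Q$ holds: each vertex of $T$ has at least two of its three heads in $S$. Write $|S|=sm$, $|T|=tm$ and $Y=\sum_{v\in T}d_{\Gamma-S}(v)$. A pair violating the claim has $Y\leq2(t-s)m+\eta n$, and in particular $t\geq s-\eta$. For any $0<z\leq1$, a given pair does so and satisfies $Q$ with probability at most
\[
z^{-2(t-s)m-\eta n}\,\E\big[z^Y\mathbf 1_Q\big].
\]
In each case we will choose $z=z(s,t)\geq\beta^2/2$ and bound the expected number of such pairs of the given sizes by $z^{-\eta n}e^{m\Psi(s,t)}$, where $\Psi$ is continuous on $\{s\geq\beta,\ t\geq0,\ s+t\leq1\}$. By compactness it then suffices to show that $\Psi<0$ whenever $0<s\leq t$ and $s+t\leq1$. In both cases we use
\begin{equation}\label{eq-common}
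t\log\frac st+(t-s)\log4=t\log\frac{4s}t-s\log4\leq\Big(\frac4e-\log4\Big)s\leq0.086\,s .
\end{equation}

\emph{The complete case.} Let $u=1-s-t$. An arc inside $T$ contributes 2 to $Y$, and an arc between $T$ and $V\setminus(S\cup T)$ contributes 1. Hence
\[
\E\big[z^Y\mathbf 1_Q\big]=\big(s^3+3s^2(uz+tz^2)\big)^{tm}(1-t+tz)^{3um}.
\]
There are at most $(s^st^tu^u)^{-m}$ pairs. Taking $z=s/2$ we obtain
\[
\Psi=s\log s+t\log\frac st+(t-s)\log4-u\log u+t\log\Big(1+\frac32u+\frac34ts\Big)+3u\log\Big(1-t+\frac{ts}2\Big).
\]
Put $\sigma=s/(1-t)\in(0,1]$, so that $u=(1-t)(1-\sigma)$ and $1-t+ts/2=(1-t)(1+t\sigma/2)$. By~\eqref{eq-common} and $\log(1+x)\leq x$,
\[
\frac\Psi s\leq\log s+0.086+\frac34t^2-\frac{1-\sigma}\sigma\log(1-\sigma)+\frac{1-\sigma}\sigma\Big(\frac32t+\frac32t\sigma+2\log(1-t)\Big).
\]
The fourth term is at most $\sqrt{1-\sigma}$, since $-\log(1-\sigma)\leq\sigma/\sqrt{1-\sigma}$. The last bracket is at most $t(\frac32\sigma-\frac12-t)$, which is negative for $\sigma\leq\frac13$ and is always at most $(3\sigma-1)^2/16$. For $\sigma\geq\frac13$ we have $(1-\sigma)(3\sigma-1)\leq\frac13$ and $(3\sigma-1)/\sigma\leq2$, so the last term is at most $\frac1{24}$. Therefore
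\[
\Psi/s\leq\log s+\sqrt{1-\sigma}+\tfrac34t^2+0.128 .
\]
If $t\geq0.39$, write $\log s=\log(1-t)+\log\sigma$. The function $\log(1-t)+\frac34t^2$ is decreasing, and is below $-0.380$ at $t=0.39$. The function $\log\sigma+\sqrt{1-\sigma}$ is maximized at $\sigma=2\sqrt2-2$, where it is below $0.227$. Thus $\Psi/s<-0.02$.

If $t\leq0.39$, then $\frac34t^2<0.115$. Moreover $\sigma\geq s/(1-s)$, so that
\[
\log s+\sqrt{1-\sigma}\leq\log s+1-\frac s{2(1-s)}.
\]
The right-hand side increases on $(0,\frac12]$ and is below $-0.261$ at $s=0.39$. Thus $\Psi/s<-0.01$.

\emph{The bipartite case.} Let $\bar s=1-s$ and $\bar t=1-t$. Now
\[
\E\big[z^Y\mathbf 1_Q\big]=\big(s^3+3s^2\bar sz\big)^{tm}(\bar t+tz)^{3\bar sm}.
\]
By symmetry we may assume $T\subseteq A$, and then there are at most $(s^s\bar s^{\bar s}t^t\bar t^{\,\bar t})^{-m}$ pairs. Taking $z=s\bar t/2$ we obtain
\begin{align*}
\Psi&=s\log s+t\log\frac st+(t-s)\log4+\bar s\log\frac{\bar t}{\bar s}+\bar t\log\bar t+t\log\Big(1+\frac32\bar s\bar t\Big)+3\bar s\log\Big(1+\frac{ts}2\Big)\\
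&\leq s\log s+0.086\,s+(s-t)+t\Big(\log\Big(1+\frac32\bar t\Big)-\bar t+\frac32s\bar s\Big).
\end{align*}
The last bracket is at most $\log\frac32-\frac13+\frac38<0.448$. As $s\leq t$ and $s\leq\frac12$, we conclude that $\Psi\leq s(\log s+0.534)<0$.
\end{proof}

Small obstructions can exist, but only where marked edges lie close to each other or to a short cycle. This leads to the following bound.

\begin{claim}\label{clm-paths}
Given $\cS$, w.h.p.\ the outcome is proper and $M_0$ has at most $\frac32\sqrt n$ paths.
\end{claim}
\begin{proof}
The expected number of marked arcs parallel to another arc is $O(q)$, and that of vertices meeting three forced arcs is $O(nq^3+q^2)=o(1)$. We may thus assume that the outcome is proper, that $o(n)$ arcs are marked, and that the conclusions of Claims~\ref{clm-sparse} and~\ref{clm-large} hold for arbitrarily small constants.

Let $p$ be the number of paths of $M_0$, so that $2p=b(V)-2|M^*|$. By the choice of weights, $M^*$ has as many edges as possible. The Tutte--Berge formula for simple $b$-matchings (see~\cite[Chapter 33]{Sch}) states that this number is
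\begin{equation}\label{eq-tutte}
|M^*|=\min_{S,T}\Big(b(S)+e_{G_1}(T)+\sum_K\Big\lfloor\frac{b(K)+e_{G_1}(K,T)}2\Big\rfloor\Big),
\end{equation}
where $S,T$ range over disjoint vertex sets and $K$ over the components of $G_1-S-T$. We may choose a minimizer in which no $K$ is bipartite. Indeed, if $K$ is bipartite, we can move one of its sides to $S$ and the other to $T$. The two ways of doing so add amounts to $b(S)+e_{G_1}(T)$ whose sum is $b(K)+e_{G_1}(K,T)$, so one of them does not increase the expression in~\eqref{eq-tutte}.

Write $\delta(S,T)=b(T)-b(S)-\sum_{v\in T}d_{G_1-S}(v)$. We claim that there are an admissible pair $(S,T)$ and a family $\cK$ of components of $G_1-S-T$, each containing a cycle, such that
\begin{equation}\label{eq-paths}
0\leq p\leq\delta(S,T)+|\cK| .
\end{equation}
In the complete case this follows by rearranging~\eqref{eq-tutte}. In the bipartite case our minimizer has $S\cup T=V$, and so $2p=\delta(S\cap B,T\cap A)+\delta(S\cap A,T\cap B)$. One of these two pairs satisfies~\eqref{eq-paths} with $\cK=\emptyset$. Moreover $b(A)=b(B)$, so for $S'\subseteq B$ and $T'\subseteq A$ we have $\delta(S',T')=\delta(A\setminus T',B\setminus S')$, and one of the latter two pairs is admissible.

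Let $U$ be the union of the members of $\cK$ that have at most $\sqrt n$ vertices, so that $|\cK|\leq|U|/3+\sqrt n$. We next show that $S$, $T$ and $U$ all have size $o(n)$. By Claim~\ref{clm-sparse}(iii) we have $|\cK|=o(n)$, and all but $o(n)$ arcs of $\Gamma$ give distinct edges of $G_1$. Hence~\eqref{eq-paths} implies $\Delta(S,T)\geq-o(n)$, and Claim~\ref{clm-large} gives $|S|=o(n)$. Since $\Gamma$ has minimum degree at least 3, we have $\Delta(S,T)\leq e_\Gamma(S,T)-|T|$, and Claim~\ref{clm-sparse}(ii) gives $|T|=o(n)$. Finally, if $U$ had linear size, it would contain a union $U_0$ of components whose size is a small constant times $n$. Then $U_0\cup S\cup T$ would span at least $\frac32|U_0|-o(n)$ edges, contradicting Claim~\ref{clm-sparse}(i).

Give each $v\in S$ the charge $c(v)=-b(v)$, each $v\in U$ the charge $c(v)=\frac13$, and each $v\in T$ the charge $c(v)=b(v)-d_{G_1-S}(v)$. Discard from $T$ the vertices that have nonpositive charge and no $G_1$-neighbor in $U$. By~\eqref{eq-paths}, the total remaining charge is at least $p-\sqrt n$. Let $H$ be the graph on $S\cup T\cup U$ consisting of the edges of $G_1$ that meet $U$ or join $S$ to $T$, and let $\mu(v)$ be the number of marked edges at $v$. We claim that a component $H_0$ of $H$ with $v_0$ vertices and $e_0$ edges satisfies
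\begin{equation}\label{eq-charge}
c(H_0)\leq\tfrac{16}9e_0-2v_0+\tfrac32\mu(H_0).
\end{equation}
Let each edge pay $\frac79$ to each of its endpoints in $U$. Let it also pay 1 to an endpoint in $T$ if the other endpoint is in $U$, and $\frac32$ if the other endpoint is in $S$. No edge pays more than $\frac{16}9$, so it suffices to check that each vertex receives at least $c(v)+2-\frac32\mu(v)$.
\begin{compactitem}
\item For $v\in S$ this quantity is nonpositive, since $b(v)\geq2-\mu(v)$.
\item A vertex $v\in U$ receives at least $\frac79(3-\mu(v))$, which is enough.
\item A vertex $v\in T$ with $j$ edges of $H$ to $S$ has $c(v)\leq j-1+\mu(v)$, so it needs at most $j+1-\frac12\mu(v)$. It receives this much if it has a neighbor in $U$. If it has none, then $c(v)\geq1$, so $j\geq2-\mu(v)$ and $\frac32j$ is again enough.
\end{compactitem}

Call a vertex $v$ \emph{lonely} if $\mu(v)=1$ and, within distance 100 of $v$ in $G_1$, there is neither another vertex with $\mu>0$ nor a cycle of length at most 100. Let $\mu^*$ equal 0 at lonely vertices and $\mu$ elsewhere. We show that $c(H_0)\leq\frac32\mu^*(H_0)$ for every component. By Claim~\ref{clm-sparse}(i) we have $e_0\leq1.1v_0$, so~\eqref{eq-charge} gives
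\[
c(H_0)\leq\tfrac32\mu(H_0)-0.04\,v_0 .
\]
This suffices if $H_0$ has no lonely vertex. It also suffices if $v_0>100$, for then the balls of radius 49 in $H_0$ around the lonely vertices are disjoint, and so there are at most $v_0/50$ such vertices. In the remaining case $H_0$ is a tree with $\mu(H_0)=1$, and the right-hand side of~\eqref{eq-charge} is negative.

We conclude that $p\leq\sqrt n+\frac32\mu^*(V)$. Every marked edge counted by $\mu^*$ lies in a connected subgraph of $\Gamma$ of bounded size that contains either a second marked arc or a cycle. The expected number of such subgraphs is $O(nq^2+q)=O(n^{1/5})$. Hence w.h.p.\ $\mu^*(V)\leq n^{1/3}$, and the claim follows.
\end{proof}

The next claim is the reason for forcing edges.

\begin{claim}\label{clm-cycles}
Given $\cS$, w.h.p.\ $M_0$ has at most $\sqrt n$ cycles.
\end{claim}
\begin{proof}
Extend the definitions to all outcomes as follows. Let $F$ be the multigraph of forced arcs and $G_1$ the simple graph underlying the plain arcs. Define $b$ and $M^*$ as in Step 2, and let $M_0$ be the multigraph $F+M^*$. Among the components of $M_0$ that are cycles, let $X$ count those with no forced arc and $Y$ those with at least one.

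To bound $\E Y$, condition on all the marks, on the heads of the arcs that are not forced, and on the multiset of heads of the forced arcs. This determines $G_1$, $b$ and $M^*$. The forced arcs are matched to their heads by a uniformly random bijection, or, in the bipartite case, by one such bijection for each class. Reveal the heads one at a time. For the current arc to complete a component counted by $Y$, its tail must lie on a path that carries exactly one unassigned head, and the arc must receive that head. When $j$ heads remain available to it, this has probability at most $1/j$. Hence $\E Y\leq2\sum_{j\leq3n}1/j=O(\log n)$.

Now consider an outcome $\omega$ and a cycle counted by $X$. Apart from $O(1)$ cycles in expectation, it has an edge $e$ that comes from a single arc. Let $\omega'$ be obtained by changing the mark of this arc from plain to forced. The subgraphs feasible in Step 2 for $\omega'$ are exactly the sets $N-e$, where $N$ is feasible for $\omega$ and contains $e$. Since $e\in M^*$, the optimum for $\omega'$ is $M^*-e$, and $M_0$ is unchanged.

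Our cycle is now counted by $Y$, and $e$ is its only forced edge, so $\omega$ can be recovered from $\omega'$ and the cycle. As $\P(\omega')\geq q\,\P(\omega)$, it follows that
\[
\E X\leq O(1)+q^{-1}\,\E Y=O(n^{2/5}\log n),
\]
and Markov's inequality completes the proof.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Lemma~\ref{lem-start}}}]
Connectivity is Claim~\ref{clm-sparse}(iv). The expected number of connected sets of $v$ vertices is at most $\binom nvv^{v-2}(6/m)^{v-1}\leq n(12e)^v$. For $v\leq L+1$, each of them spans at most $2v$ edges by Claim~\ref{clm-sparse}(i). Since $L=O(\log n)$, this proves (i).

The expected number of marked arcs is $6n^{3/5}$, so (ii) follows from Claims~\ref{clm-sparse}(iii) and~\ref{clm-paths}. Finally, Claims~\ref{clm-paths} and~\ref{clm-cycles} give $\phi(M_0)\leq\frac92\sqrt n+2\sqrt n$, which proves (iii).
\end{proof}

\subsection{Rotations and vertices of degree three}\label{subsec:rotations}

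Call a vertex a \emph{source} if it is not the head of any arc of $\Gamma$. The sources are the vertices of degree 3 in $\Gamma$, and no two of them are adjacent. Rotations can be slow to spread only if they keep passing through sources, and the following claim limits this. Call a connected subgraph $H\subseteq\Gamma$ on $v$ vertices \emph{$\eta$-thin} if it has at most $(1+\eta)v$ edges, and all but at most $\eta v$ of these meet a source of degree 2 in $H$.

\begin{claim}\label{clm-thin}
There are constants $\eta,C>0$ such that w.h.p.\ every $\eta$-thin subgraph on $v\leq n^{0.99}$ vertices satisfies $v<C\log n$ and has at most $v$ edges.
\end{claim}
\begin{proof}
Let $H$ be $\eta$-thin, where $\eta\leq\frac13$. Replace each source of degree 2 in $H$, together with its two arcs, by a \emph{long} edge, and call the remaining edges \emph{short}. At most $(1+\eta)v/2$ vertices are removed. The result is therefore a connected multigraph on $k\geq v/3$ vertices with at most $3\eta k$ short edges. It contains a spanning tree, and if $H$ has more than $v$ edges then it contains two further edges.

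We bound the expected number of such trees with $k\leq n^{0.99}$ vertices and $r\leq3\eta k$ short edges. There are at most
\[
\frac{k^{k-2}}{k!}\binom kr\,n\,m^{k-1}\leq e^k\binom kr\,n\,m^{k-1}
\]
ways to place in $V$ a tree with its edges labeled long or short. (In the bipartite case, the first vertex and the labels determine the class of every other vertex.) A short edge can be realized by any of 6 arcs, each with probability $1/m$. A long edge requires a middle vertex and an ordered pair of its arcs, and so contributes a factor of at most $m\cdot6/m^2$.

Furthermore, none of the other arcs may have its head at a middle vertex. For each middle vertex, $3m-O(k)=(3-o(1))m$ of these arcs are allowed to choose it. This contributes a further factor of at most $e^{-3+o(1)}$ for each long edge. Altogether, the expected number of trees on $k$ vertices is at most
\[
n\,e^k\sum_{r\leq3\eta k}\binom kr6^{k-1}e^{-(3-o(1))(k-1-r)}=O\big(n\,(0.9)^k\big),
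\]
provided that $\eta$ is small enough, because $6e^{-2}<0.82$.

The sum of this bound over $k\geq\frac C3\log n$ is $o(1)$ for large $C$. Requiring two further edges multiplies it by at most $(12k^2/m)^2$, after which the sum over all $k\geq1$ is $O(1/n)$.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Lemma~\ref{lem-rotations}}}]
Let $\eta\leq\frac13$ and $C$ be as in Claim~\ref{clm-thin}, and put $\xi=\eta/11$. Assume $\cS$, the conclusion of that claim, and Claim~\ref{clm-sparse}(i) with $\xi$ in place of $\eta$. Suppose that alternative (i) fails for $(M,x_0)$, and let $S_i$ be the set of vertices reached by at most $i$ rotations. Whenever a sequence of at most $\ell$ rotations reaches a vertex $x$, every edge at $x$ outside the current 2-matching starts a further rotation. This applies to all but at most one of the edges at $x$.

We first show that if $i<\ell$ and $|S_i|\leq n^{0.98}$, then
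\begin{equation}\label{eq-growth}
|S_{i+1}|>|S_i|,\qquad\text{and moreover}\quad|S_{i+1}|>(1+\xi)|S_i|\quad\text{if }|S_i|\geq C\log n.
\end{equation}
Put $D=S_{i+1}\setminus S_i$, and assume that $|D|\leq\xi|S_i|$, since otherwise there is nothing to prove. Let $H\subseteq\Gamma$ consist of the arcs along all sequences of at most $i+1$ rotations, together with all pairs of parallel arcs that meet $S_i$. Then $H$ is connected, it contains $S_{i+1}$, and each of its edges meets $S_{i+1}$. Its degrees behave as follows.
\begin{compactitem}
\item A vertex of $H$ outside $S_{i+1}$ is a pivot or lies on a parallel pair, so it has degree at least 2.
\item A vertex $x\in S_i$ has at least $d_G(x)-1\geq2$ distinct neighbors in $H$. If $d_H(x)=2$, then $d_G(x)=3$ and $x$ lies on no parallel pair, so $x$ is a source.
\end{compactitem}

Let $v$ be the number of vertices of $H$. We have $v\leq3|S_{i+1}|\leq n^{0.99}$, for otherwise $S_{i+1}$ and $2|S_{i+1}|$ further vertices of $H$ would span at least $4|S_{i+1}|$ arcs, contrary to Claim~\ref{clm-sparse}(i). By the same claim, $H$ has at most $(1+\xi)v$ edges. Only vertices of $D$ can have degree 1, and hence
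\[
\sum_{x\in V(H)}\max\{d_H(x)-2,0\}\leq2\xi v+|D|\leq3\xi v .
\]
It follows that at most $9\xi v$ edges meet a vertex of degree at least 3, and at most $2\xi v$ other edges meet $D$. Each of the remaining edges meets a vertex of $S_i$ of degree 2, which is a source. Thus $H$ is $\eta$-thin, so $|S_i|\leq v<C\log n$ and $H$ has at most $v$ edges. This proves the second part of~\eqref{eq-growth}.

For the first part, suppose that $D=\emptyset$. Then $H$ has minimum degree at least 2, and so it is a cycle. All vertices of $S=S_i$ are sources, so this cycle alternates between $S$ and a set $Y$ with $|Y|=|S|$. For $x\in S$, let $M_x$ be the 2-matching produced by a sequence of at most $i$ rotations that reaches $x$. The one edge at $x$ outside $H$ starts no rotation, so it belongs to $M_x$. It then belongs to $M$ too, as $M\triangle M_x\subseteq H$.

The degrees in $M$ of the vertices of $S$ sum to at most $2|S|-1$, because $x_0$ is an end. Therefore $M$ contains at most $|S|-1$ edges of $H$, and some $y\in Y$ meets none of them. Each of the rotations in question exchanges one edge of $H$ at a pivot in $Y$ for another, so $y$ meets no edge of $H\cap M_x$ for any $x\in S$. But if $x$ is a neighbor of $y$ in $H$, then $xy$ starts a rotation of $M_x$, and the edge that it removes is an edge of $H\cap M_x$ at $y$. This contradiction establishes~\eqref{eq-growth}.

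Taking $C_0=C+1+1/\log(1+\xi)$, we deduce that $|S_\ell|>n^{0.98}$. Call $x\in S_\ell$ \emph{clean} if it has the property in alternative (ii), and define its \emph{depth} to be the least $i$ with $x\in S_i$. If $x$ is not clean, then it occurs as a pivot in a shortest sequence reaching it. At its first occurrence, say as $y_j$, its edges are still those of $M$. Hence $x_j$ is a neighbor of $x$ in $M$, and it has smaller depth than $x$.

Repeating this step shows that every vertex of $S_\ell$ is within distance $\ell$ in $M$ of a clean vertex. Since $M$ has maximum degree at most 2, there are at least $n^{0.98}/(2\ell+1)\geq n^{0.975}$ clean vertices, as required.
\end{proof}

\section{Open problems}\label{sec:open}

The exponent in our running time is large, and we have made no attempt to reduce it. It comes from examining all connected sets of $O(\log n)$ edges in Step 3. The usual implementation of rotations, which stores a single path for each vertex reached, is much faster. However, its behavior can change when an edge it never uses is deleted, so Claim~\ref{clm-must-use} does not apply to it. It would be interesting to find a Hamilton cycle in $\Gout{3}$ in time $n^{1+o(1)}$.

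One may also let each vertex choose three of its neighbors in a general host graph, as in the work of Frieze and Johansson~\cite{FJ}. Our proof uses the fact that every booster is an edge of the host, which is special to complete and complete bipartite graphs. Do three choices suffice in every regular host of degree at least $(\frac12+\varepsilon)n$?

Finally, the local search has no immediate analogue for the 2-in, 2-out digraph of~\cite{CF}, since a rotation along a directed path splits off a cycle. Our method therefore does not give a polynomial-time algorithm for that model.

\end{document}
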